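\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\title[On equivariant automorphisms]{On equivariant automorphisms of\\
embeddings with finitely many orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Ru}[1]{{#1}_{\mathrm{u}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
Arzhantsev and Timashev proved that if an affine embedding of a
homogeneous space has finitely many orbits, one of which is a point,
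then the identity component of its equivariant automorphism group is
solvable. We give a short proof of this theorem by comparing the
attracting and repelling sets of a single one-parameter subgroup.
The proof does not use the Hilbert--Mumford criterion, works in every
characteristic, and does not require the acting group to be reductive.
We also extend the theorem to varieties which are not affine.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of any characteristic,
$G$ a connected linear algebraic group over~$\kk$, and $H\subseteq G$
a closed subgroup. The $G$-equivariant automorphisms of an affine
embedding $X$ of $G/H$ form a closed subgroup $\Aut_G(X)$ of
$N_G(H)/H$. The normal affine embeddings of $G=\SL(2)$ in
characteristic zero were classified by V.~L.~Popov~\cite{Po73}. For
each of them other than $G$ itself, $\Aut_G(X)$ is a Borel subgroup.

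I.~V.~Arzhantsev and D.~A.~Timashev \cite[Thm.\,1]{AT} found a general
statement of this kind for reductive~$G$: the identity component
$\Aut_G(X)^0$ is solvable as soon as $X$ has finitely many orbits and
a fixed point. From this they determined, for parabolic subgroups
$P\subseteq G$, which canonical embeddings $\Spec\kk[G/\Ru{P}]$ have
finitely many orbits, and settled the same question for reductive
monoids with zero \cite[Props.\,2,\,3]{AT}.

Their proof is also the one presented in the survey
\cite[Thm.\,17]{Ar}, and we know of no other. It starts with a
semisimple group $S$ of equivariant automorphisms and lifts a finite
cover of $S$ to~$G$. Kempf's form of the Hilbert--Mumford criterion
\cite[Thm.\,1.4]{Ke} and a summation over the Weyl group show that the
$S$-orbits lying in the open $G$-orbit are closed in~$X$. This argument
is repeated for the closure of each $G$-orbit. Finally, one uses the
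fact from invariant theory that if all $S$-orbits in $X$ are closed,
then they have equal dimensions.

The purpose of this note is to give a simpler proof
(Theorem~\ref{main}). A non-solvable connected linear group contains a
non-trivial one-parameter subgroup $\gamma$ and an element $w$
conjugating $\gamma$ to its inverse. Let $X^{+}$ and $X^{-}$ be the
sets of points that $\gamma(t)$ moves to the fixed point as $t\to0$
and $t\to\infty$, respectively. Then $w$ maps $X^{+}$ onto~$X^{-}$.
It also preserves $X^{+}$, which is a union of $G$-orbits. But a
dimension count shows that $X^{+}\ne X^{-}$.

Thus no semisimple subgroup has to be found or lifted, and neither
Kempf's theorem nor the invariant theory of semisimple groups is
needed. We use only the theorem on the dimension of fibers and the
basic facts on maximal tori and roots, for which see~\cite{Sp}.

Two ideas are taken from \cite{AT}: to move a one-parameter subgroup by
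the Weyl group, and to use the finiteness assumption through
property~\eqref{orbits} below. Our two lemmas are standard facts,
which we prove for completeness. Our contribution is the observation
that the theorem follows from applying \eqref{orbits} to the
set~$X^{+}$.

In subsection~\ref{general} we combine the same idea with Sumihiro's
theorem to treat varieties which need not be affine or have a fixed
point (Theorem~\ref{stab}). This is not used in the proof of
Theorem~\ref{main}. The explicit description of the embeddings of
$G/\Ru{P}$ in \cite[\S3]{AT} is not considered here. Statements from
\cite{AT} and \cite{Ar} are numbered as in the preprint versions.

\section{Equivariant automorphisms}

An \emph{affine embedding} $G/H\hookrightarrow X$ is an affine
$G$-variety with a dense open orbit identified with~$G/H$. It is
irreducible, since $G$ is connected. The group $N_G(H)/H$ acts
rationally on $\kk[G/H]=\kk[G]^H$ by right translations, and
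$\Aut_G(X)$ is the stabilizer of the subalgebra~$\kk[X]$. Hence
$\Aut_G(X)$ is a linear algebraic group acting on $X$ regularly and
effectively.

Suppose that $G$ has finitely many orbits in a variety~$X$, and that a
connected algebraic group $A$ acts on $X$ commuting with~$G$. Then
\begin{equation}\label{orbits}
\text{every $G$-stable subset of $X$ is $A$-stable.}
\end{equation}
Indeed, $A$ permutes the $G$-orbits. The stabilizer of an orbit equals
the stabilizer of its closure. It is therefore a closed subgroup of
finite index in~$A$, hence all of~$A$.

\subsection{Affine embeddings}

Here is the theorem of Arzhantsev and Timashev, with no reductivity
assumption on~$G$.

\begin{theorem}\label{main}
If an affine embedding $G/H\hookrightarrow X$ consists of finitely many
$G$-orbits and contains a $G$-fixed point, then $\Aut_G(X)^0$ is
solvable.
\end{theorem}

The proof uses one lemma on actions of $\kk^{\times}$ and one on
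algebraic groups.

\begin{lemma}\label{attr}
Let $\kk^{\times}$ act non-trivially on an irreducible affine
variety~$X$, fixing a point~$o$. Then the sets
\begin{equation*}
X^{+}=\Bigl\{x\in X\Bigm|\lim_{t\to0}t\cdot x=o\Bigr\},\qquad
X^{-}=\Bigl\{x\in X\Bigm|\lim_{t\to\infty}t\cdot x=o\Bigr\}
\end{equation*}
are distinct.
\end{lemma}

\begin{proof}
Choose generators $x_1,\dots,x_n$ of $\kk[X]$ which are
$\kk^{\times}$-eigenvectors and vanish at~$o$. They realize $X$ as a
closed subvariety of $V=\kk^n$, with $o=0$ and
\begin{equation*}
t\cdot(x_1,\dots,x_n)=(t^{d_1}x_1,\dots,t^{d_n}x_n),\qquad d_i\in\ZZ.
\end{equation*}
Then $X^{\pm}=X\cap V^{\pm}$, where $V^{+}$ and $V^{-}$ are the sums of
the weight spaces of positive and of negative weight. Let $\pi$ be the
map from $V$ to an affine space whose components are the invariant
monomials
\begin{equation*}
x_i\quad(d_i=0),\qquad x_i^{-d_j}x_j^{d_i}\quad(d_i>0>d_j).
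\end{equation*}
It is constant on orbits, and $\pi^{-1}(0)=V^{+}\cup V^{-}$.

If $X^{+}=X^{-}$, then both sets equal $\{0\}$, because
$V^{+}\cap V^{-}=\{0\}$. So $\pi|_X$ has a fiber consisting of one
point. As $X$ is irreducible, the theorem on the dimension of fibers
shows that the fiber of $\pi|_X$ through a general point is finite.
Orbits are connected and lie in fibers, so a general point of $X$ is
fixed. Hence the action is trivial, a contradiction.
\end{proof}

\begin{definition}
A one-parameter subgroup $\gamma:\kk^{\times}\to A$ is
\emph{reversible} if it is non-trivial and there is $w\in A$ such that
$w\gamma(t)w^{-1}=\gamma(t^{-1})$ for all~$t$.
\end{definition}

\begin{lemma}\label{rev}
Every non-solvable connected linear algebraic group $A$ has a
reversible one-parameter subgroup.
\end{lemma}

\begin{proof}
If $A$ is reductive, take for $\gamma$ any positive multiple of a
coroot, and for $w$ a representative of the corresponding reflection.

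In general, let $T$ be a maximal torus and $\Ru{A}$ the unipotent
radical of~$A$. Then $T$ maps by an isogeny onto a maximal torus of the
non-solvable reductive group $A/\Ru{A}$. Lift a positive multiple of a
coroot to $\gamma:\kk^{\times}\to T$, and lift a representative of its
reflection to $w\in A$. The element $w$ normalizes $T\Ru{A}$, whose
maximal tori are conjugate under~$\Ru{A}$, so the lift can be chosen to
normalize~$T$. Then
$w\gamma(t)w^{-1}\gamma(t)\in T\cap\Ru{A}=\{e\}$.
\end{proof}

\begin{proof}[Proof of the theorem]
Put $A=\Aut_G(X)^0$ and let $o$ be a $G$-fixed point.
By~\eqref{orbits}, $A$ fixes~$o$. If $A$ is not solvable, take $\gamma$
and $w$ from Lemma~\ref{rev} and let $\kk^{\times}$ act on $X$
through~$\gamma$. The identity $\gamma(t^{-1})wx=w\gamma(t)x$ gives
$wX^{+}=X^{-}$. On the other hand, $X^{+}$ is $G$-stable, because $G$
commutes with $\gamma$ and fixes~$o$. Hence $wX^{+}=X^{+}$
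by~\eqref{orbits}. This contradicts Lemma~\ref{attr}.
\end{proof}

\begin{remark}
Neither hypothesis can be dropped. For $G=\GL(n)$, $n\ge2$, both
embeddings $X=\GL(n)$ and $X=\Mat(n)$ have $\Aut_G(X)\cong\GL(n)$. The
first has one orbit, and the second has a fixed point.
\end{remark}

\subsection{Arbitrary varieties}\label{general}

We write $R(A)$ for the radical of a linear algebraic group~$A$, and
$A_x$ for the stabilizer of a point~$x$.

\begin{theorem}\label{stab}
Let $X$ be an irreducible variety with finitely many $G$-orbits, and
let $A$ be a connected linear algebraic group acting on $X$ effectively
and commuting with~$G$. Then for every $x\in X$ one has
\begin{equation*}
(A_x)^0\subseteq R(A)\qquad\text{and}\qquad\dim A/R(A)\le\dim Gx.
\end{equation*}
If $X$ is complete, then $A$ is solvable.
\end{theorem}

We shall use Sumihiro's theorem \cite[Cor.\,2]{Su}: a normal variety
with an action of a torus is covered by affine open subsets stable
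under this torus.

\begin{proposition}\label{free}
In the setting of Theorem~\ref{stab}, a reversible one-parameter
subgroup $\gamma$ of $A$ has no fixed points in~$X$.
\end{proposition}

\begin{proof}
The actions of $G$ and $A$ lift to the normalization of~$X$. Since the
normalization map is finite and birational, the hypotheses are
preserved, and the points lying over a $\gamma$-fixed point are
$\gamma$-fixed. So we may assume that $X$ is normal.

Suppose that $\gamma$ fixes~$y$, and let $U$ be a $\gamma$-stable
affine open neighborhood of~$y$. As $U$ is dense, $\gamma$ acts on it
non-trivially. By Lemma~\ref{attr}, after inverting $\gamma$ if
necessary, we find $x\ne y$ with $\lim_{t\to0}\gamma(t)x=y$. Let
$w\in A$ conjugate $\gamma$ to its inverse. By~\eqref{orbits}, $wx=gx$
for some $g\in G$, whence
\begin{equation*}
\gamma(t^{-1})x=w^{-1}\gamma(t)wx=w^{-1}g\gamma(t)x.
\end{equation*}
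Thus $\lim_{t\to\infty}\gamma(t)x$ exists and equals $y'=w^{-1}gy$.
Again by~\eqref{orbits}, $y'\in Gy$.

The conditions $hy\in U$ and $hy'\in U$ define two non-empty open
subsets of the irreducible variety~$G$. Take $h$ satisfying both. The
map $t\mapsto h\gamma(t)x=\gamma(t)hx$ extends to a morphism
$\varphi:\PP^1\to X$ with $\varphi(0)=hy$ and $\varphi(\infty)=hy'$.
The set $X\setminus U$ is closed and $\gamma$-stable and does not
contain~$hy$, so it does not contain~$hx$. Hence $\varphi$ maps $\PP^1$
to the affine variety $U$ and is constant. This gives $x=y$, a
contradiction.
\end{proof}

\begin{proof}[Proof of the theorem]
By Proposition~\ref{free} and Lemma~\ref{rev}, the group $(A_x)^0$ is
solvable. The orbit $Gx$ is $A$-stable by~\eqref{orbits}, and $A_x$ is
the kernel of the action of $A$ on it, since $A$ commutes with~$G$.
Hence $(A_x)^0$ is normal in $A$ and lies in~$R(A)$. It follows that
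\begin{equation*}
\dim A/R(A)\le\dim Ax\le\dim Gx.
\end{equation*}
If $X$ is complete, then every one-parameter subgroup $\gamma$ of $A$
has a fixed point, namely $\lim_{t\to0}\gamma(t)x$. So none of them is
reversible, and $A$ is solvable by Lemma~\ref{rev}.
\end{proof}

Taking $A$ semisimple, we obtain the following extension of
\cite[Cor.\,1]{AT}, where $X$ is affine and $G$ is reductive.

\begin{corollary}
Let a connected semisimple group $S$ act effectively on an irreducible
$G$-variety~$X$, commuting with~$G$. If $\dim Gx<\dim S$ for some
$x\in X$, then $G$ has infinitely many orbits in~$X$.
\end{corollary}

\begin{remark}
The inequality in Theorem~\ref{stab} is sharp. It becomes an equality
when $G=A$ is semisimple and the two groups act on $X=G$ by left and
right translations.
\end{remark}

\end{document}
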